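\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\D}{\mathrm{d}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\n}{\mathbf{n}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\kk}{\mathbf{k}}
\numberwithin{equation}{section}

\title{Radiative color decoherence and multiple gluon emission\\ off heavy quark antennas in a QCD medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We resum medium-induced soft gluon emissions off an antenna with any number of massive or massless legs, at finite $N_c$ and for a general dipole cross section. Under the usual assumption that formation times do not overlap, the multi-gluon distribution follows from a finite linear system for the color density matrix. For two legs we obtain the decoherence parameter and the inclusive spectrum in closed form. When the legs have different velocities, the emissions themselves randomize the color of the pair, even at zero opening angle. For a heavy-quark--gluon antenna with dead-cone angle $\theta_{DC}$, the color correlation acquires the leading factor $\exp[-\frac{2\sqrt\pi}{3}\ab(\hat q\,\theta_{DC}^2L^3)^{1/2}]$, where $\ab=\alpha_sN_c/\pi$. The one-gluon condition for the loss of interference, $\theta_{DC}\gg1/\sqrt{\omega L}$, then becomes $\theta_{DC}\gg1/\sqrt{L\max(\omega,\omega_s)}$, with $\omega_s=\ab^2\hat qL^2$. We also obtain massive two-prong quenching weights at finite $N_c$, and show that at leading order the slower legs of an antenna do not affect the color state of the faster ones.
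\end{abstract}

\section{Introduction.}

Gluon radiation induced by hot QCD matter \cite{BDMPSZ} is the basis of most descriptions of the jet modifications measured at RHIC and the LHC. A jet usually branches before it leaves the medium, so this radiation comes from several color-connected partons. One then needs to know for how long they act as a single charge.

The standard tool for this question is the antenna \cite{MST,CI}. Two partons separated by an angle $\theta_{12}$ cross a medium of length $L$ and transport coefficient $\hat q$. Elastic scatterings reduce their color correlation by the factor $1-\Delta_{\rm med}(t)=\exp(-\hat q\theta_{12}^2t^3/12)$. The calculation has recently been extended to realistic scattering rates \cite{Andres} and to a finite formation time of the pair \cite{Abreu,Dominguez}, in both cases for one radiated gluon. However, gluons with energies $\omega\lesssim\omega_s=\ab^2\hat qL^2$ are emitted with probability of order one, and they set the typical energy loss \cite{BDMS}. Mehtar-Tani and Tywoniuk \cite{MT} resummed them for two massless legs at large $N_c$. Their result is the input of current treatments of jet quenching with color coherence \cite{current}. They also found that radiative corrections to $\Delta_{\rm med}$ renormalize $\hat q$, and thus vanish with the opening angle. The color evolution of a fast pair at finite $N_c$ has been studied for elastic scatterings \cite{Zakharov,Arleo}.

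A quark mass introduces the dead-cone angle $\theta_{DC}$ \cite{deadcone}. The one-gluon spectrum of a massive antenna was computed at first order in opacity in Ref.~\cite{Armesto}, and with multiple scatterings by Calvo, Moldes and Salgado \cite{CMS}. In Ref.~\cite{CMS} the mass leaves $\Delta_{\rm med}$ unchanged and adds a phase, which suppresses the heavy-quark--gluon interference for $\theta_{DC}\gg1/\sqrt{\omega L}$. A sufficiently soft gluon would therefore see a narrow antenna as coherent for any mass. Masses were later included in the large-$N_c$ quenching factor, at logarithmic accuracy in the hard splitting \cite{Blok}.

Here we extend the calculation of Ref.~\cite{CMS} to any number of soft medium-induced gluons and any number of legs. We keep the dynamical assumptions of Ref.~\cite{MT}, but take neither the massless nor the large-$N_c$ limit. Our main results are the evolution equation (\ref{master}) and its two-leg solution, Eqs.~(\ref{S}) and (\ref{spectrum}). They contain an effect which, to our knowledge, has not been identified before. A heavy quark lags behind its partner, and every gluon that resolves the lag can change the color multiplet of the pair. The decoherence parameter therefore depends on the mass. For $\theta_{DC}\gg1/\sqrt{\omega_sL}$ the interference is lost however soft the observed gluon is.

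\section{Color density matrix and formalism.}

We write $t=x^+$ and $\omega=k^+$ and use the gauge $A^+=0$. The antenna has $m$ legs with masses $M_i$ and momenta $p_i$. Their color generators $T_i^a$ belong to irreducible representations with Casimirs $C_i$. Leg $i$ follows the trajectory
\begin{equation}
\rr_i=\n_it,\qquad x_i^-=\tfrac12(\n_i^2+\theta_i^2)\,t,\qquad
\n_i=\frac{\mathbf p_i}{p_i^+},\qquad\theta_i=\frac{M_i}{p_i^+},
\end{equation}
so that $\theta_i$ is its dead-cone angle. We set $\n_{ij}=\n_i-\n_j$.

The medium fills $0<t<L$. It is described by an isotropic Gaussian field $\mathcal A=gA^-_{\rm med}$, independent of $x^-$, with
\begin{equation}
\label{medium}
\langle\mathcal A^a(t,\rr)\mathcal A^b(t',\rr')\rangle=\delta^{ab}\delta(t-t')\,w(\rr-\rr').
\end{equation}
The density $n$ and the adjoint dipole cross section $\sigma$ enter through $v(\rr)\equiv N_c[w(0)-w(\rr)]=\frac12n\sigma(\rr)$. In the harmonic approximation $v=\hat q\rr^2/4$. The relevant scales are
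\begin{equation}
t_f=\sqrt{\omega/\hat q},\qquad k_f^2=\hat q\,t_f,\qquad\theta_c=(\hat qL^3)^{-1/2},\qquad\omega_s=\ab^2\hat qL^2 .
\end{equation}

As in Ref.~\cite{MT}, we make the following assumptions.
\begin{itemize}
\item[(a)] The legs are created at $t=0$ with energies much larger than $\hat qL^2$. Their recoil and their own formation time are neglected.
\item[(b)] Only medium-induced radiation is resummed. Vacuum terms are of order $\ab$ times logarithms and are not enhanced by $L/t_f$. This excludes pairs of heavy legs with relative velocity $\lesssim\alpha_s$, whose Coulomb interaction is strong.
\item[(c)] The formation intervals of different gluons do not overlap, and a formed gluon no longer interferes with the legs. The corrections are of relative order $t_f/L$, up to logarithms \cite{BDIM,MT}.
\end{itemize}
Our power counting is small $\ab$ at fixed $\omega/\omega_s$, $|\n_{ij}|/\theta_c$ and $\ab\theta_i/\theta_c$. Then $t_f/L\sim\ab$. We sum all powers of $\ab L/t_f$ and neglect terms of order $\ab$ times logarithms.

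Let $\rho(t)$ be the color density matrix of the legs, averaged over the medium and traced over the radiation. We insert a real weight $u(\omega)$ for each gluon emitted by the legs. Similar objects are used for vacuum showers \cite{NS}. The trace $Z[u]=\Tr\rho(L)$ generates the distributions of these primary gluons. In particular, $\D N/\D\omega=\delta Z/\delta u(\omega)$ at $u=1$. The initial state is averaged over the orientation of its total color, and the medium average is color invariant. Hence at all times
\begin{equation}
\label{invariance}
[T^a,\rho]=0,\qquad T^a=\textstyle\sum_iT_i^a .
\end{equation}

The field rotates leg $k$ in the amplitude and in its conjugate, so it acts on $\rho$ through $\hat T_k^c=[T_k^c,\,\cdot\,]$. On a gluon present only in the amplitude it acts through $(\hat T_g^c)^{bb'}=-if^{cbb'}$. Expanding the Wilson lines to second order over a short time step and using (\ref{medium}) gives the generator
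\begin{equation}
\label{generator}
-\frac12\sum_{\alpha,\beta}w(\rr_\alpha-\rr_\beta)\,\hat T_\alpha\cdot\hat T_\beta
=\frac1{N_c}\sum_{\alpha<\beta}v(\rr_\alpha-\rr_\beta)\,\hat T_\alpha\cdot\hat T_\beta ,
\end{equation}
where $\alpha,\beta$ run over the partons present. The equality holds on color-neutral objects, which are annihilated by $\sum_\alpha\hat T_\alpha^c$. Between emissions, therefore,
\begin{equation}
\label{elastic}
\partial_t\rho=\mathcal L_{\rm el}\,\rho\equiv\frac1{N_c}\sum_{k<l}v(\n_{kl}t)\,[T_k^a,[T_l^a,\rho]] .
\end{equation}

The eikonal currents couple to the radiation through $V+V^\dagger$, with
\begin{equation}
V(t)=g\sum_iT_i^a\int\frac{\D\omega}{\sqrt{4\pi\omega^3}}\int\frac{\D^2\kk}{(2\pi)^2}\,
e^{i\omega x_i^--i\kk\cdot\rr_i}\,(\kk-\omega\n_i)\cdot\mathbf a^{a\dagger}(\omega,\kk).
\end{equation}
The gluon modes are normalized to $\delta(\omega-\omega')(2\pi)^2\delta^2(\kk-\kk')$. Consider a gluon emitted by leg $i$ at time $t$ in the amplitude. At $t'>t$ it is either emitted by leg $j$ in the conjugate amplitude (real term) or absorbed by leg $j$ in the amplitude (virtual term). The later propagation of a real gluon is unitary and conserves $\omega$, so it can be traced out at $t'$. The two terms add to $\rho(t')$ the amount
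\begin{multline}
\label{onegluon}
\frac{\alpha_s}{\omega^3}\,\D\omega\,\D t\,\D t'\sum_{i,j}e^{i\omega[x_i^-(t)-x_j^-(t')]}\,
(\bs\partial_y+i\omega\n_i)\cdot(\bs\partial_z-i\omega\n_j)\\
\times\Big[u(\omega)\,Y_i^bT_j^b-T_j^bY_i^b\Big]_{\y=\rr_i(t),\ \z=\rr_j(t')}+\text{h.c.},
\end{multline}
where
\begin{equation}
Y_i^b=\big\langle\mathcal G^{ba}(t',\z;t,\y)\,U(t',t)\,T_i^a\rho(t)\,U^\dagger(t',t)\big\rangle .
\end{equation}
Here $\mathcal G$ is the gluon propagator in the field and $U$ is the product of the Wilson lines of the legs. By (\ref{invariance}), $Y_i$ is color neutral. Equation~(\ref{generator}) then gives
\begin{equation}
\label{Yeq}
\partial_{t'}Y_i=\Big[\frac{i}{2\omega}\bs\partial_z^2+\frac1{N_c}\sum_kv(\z-\rr_k)\,\hat T_g\cdot\hat T_k+\mathcal L_{\rm el}\Big]Y_i ,
\end{equation}
with $Y_i^b=T_i^b\rho(t)\,\delta^2(\z-\y)$ at $t'=t$.

The trace of (\ref{onegluon}) provides a check. In $\Tr(T_j^bY_i^b)$, every term of (\ref{Yeq}) containing a $\hat T_k$ with $k\ne j$ drops out, and $\hat T_g\cdot\hat T_j$ becomes $-N_c$. In the frame $\n_j=0$ this trace is thus $\langle T_i\cdot T_j\rangle_t\,\mathcal K(t',\z;t,\y)$. Here $\langle O\rangle_t=\Tr[O\rho(t)]$ at $u=1$, and $\mathcal K$ is the propagator of $\partial_{t'}\mathcal K=[i\bs\partial_z^2/2\omega-v(\z)]\mathcal K$. It follows that
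\begin{multline}
\label{inclusive}
\frac{\D N}{\D\omega}=\frac{2\alpha_s}{\omega^3}\re\sum_{i,j}\int_0^\infty\!\D t\int_t^\infty\!\D t'\,
\langle T_i\cdot T_j\rangle_t\;e^{\frac{i\omega}2[(\theta_i^2+\n_{ij}^2)t-\theta_j^2t']}\\
\times(\bs\partial_y+i\omega\n_{ij})\cdot\bs\partial_z\,\mathcal K(t',\z;t,\y)\Big|_{\y=\n_{ij}t,\ \z=0}.
\end{multline}
Without earlier emissions, (\ref{elastic}) gives $\langle T_i\cdot T_j\rangle_t=\langle T_i\cdot T_j\rangle_0\,[1-\Delta_{\rm med}(t)]$, with $1-\Delta_{\rm med}=\exp[-\int_0^t\D s\,v(\n_{ij}s)]$. For two legs we recover the direct and interference terms of Ref.~\cite{CMS}, integrated over $\kk$.\footnote{Our sign for the term $i\omega\n_{ij}$ is that of Ref.~\cite{MT} and gives the vacuum vertex $\kk-\omega\n_i$. It is opposite to the sign printed in Ref.~\cite{CMS}. This term does not contribute at the accuracy considered below.} Equation~(\ref{onegluon}) also retains the color state left behind by the gluon, which is what allows us to iterate it.

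\section{Resummed Radiation Spectrum of the Heavy Quark Antenna.}

Choose the longitudinal axis along one of the legs. If all legs are collinear, then $\rr_k=0$ and $\mathcal L_{\rm el}=0$. Neutrality gives $\sum_k\hat T_g\cdot\hat T_k=-N_c$, so (\ref{Yeq}) is solved exactly by
\begin{equation}
\label{Ysol}
Y_i^b=T_i^b\rho(t)\,\mathcal K(t',\z;t,\y).
\end{equation}

For $|\n_k|\sim\theta_c$ we expand around this solution. During its formation the gluon explores distances $|\z|\sim1/k_f$. The positions of the legs, the vertices, the elastic term and the angular phases bring in, respectively,
\begin{equation}
k_f|\rr_k|\sim\Big(\frac{t_f}L\Big)^{1/2},\quad
\frac{\omega|\n_k|}{k_f}\sim\Big(\frac{t_f}L\Big)^{3/2},\quad
t_f\mathcal L_{\rm el}\sim\frac{t_f}L,\quad
\omega\n_k^2L\sim\Big(\frac{t_f}L\Big)^2 .
\end{equation}
Terms odd in the $\n_k$ vanish by isotropy. The relative correction is therefore $t_f/L$, up to logarithms. Multiplied by the emission probability $\ab(L/t_f)\,\D\omega/\omega$, it is of the order already neglected. The mass phases $\omega\theta_i^2L$ are instead of order one, and we keep them exactly:
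\begin{equation}
e^{\frac{i\omega}2(\theta_i^2t-\theta_j^2t')}=e^{i\omega x_{ij}(t)}\,e^{-\frac{i\omega}2\theta_j^2\tau},\qquad
x_{ij}(t)=\tfrac12(\theta_i^2-\theta_j^2)\,t,\qquad\tau=t'-t .
\end{equation}
The quantity $x_{ij}$ is the lag of leg $i$ behind leg $j$.

After the vacuum kernel $\mathcal K_0$ is subtracted, the $\tau$ integral converges at $\tau\lesssim t_f$ and can be extended to infinity. It defines the complex rates
\begin{equation}
\label{G}
G_j(\omega)=\frac{\alpha_s}{\omega^3}\int_0^\infty\D\tau\,e^{-\frac{i\omega}2\theta_j^2\tau}\,
\bs\partial_y\cdot\bs\partial_z\,[\mathcal K-\mathcal K_0](\tau,\z;0,\y)\Big|_{\y=\z=0}.
\end{equation}
An isolated leg radiates at the rate $C_j\gamma_j$, with $\gamma_j=2\re G_j$. We write $G_0$ and $\gamma_0$ for the massless values.

By assumption (c), a multi-gluon history is a time-ordered sequence of insertions (\ref{onegluon}), separated by elastic evolution. The medium averages over disjoint intervals factorize. The sum over histories is therefore the time-ordered exponential that solves
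\begin{equation}
\label{master}
\boxed{\ \partial_t\rho=\mathcal L_{\rm el}\,\rho+\int_0^\infty\!\D\omega\sum_{i,j}
\Big\{G_j(\omega)\,e^{i\omega x_{ij}(t)}\big[u(\omega)\,T_i^a\rho\,T_j^a-T_j\cdot T_i\,\rho\big]+\text{h.c.}\Big\}.\ }
\end{equation}
This equation conserves the trace at $u=1$. For $u=1+O(\omega)$ the soft singularity of the rates cancels, since at $\omega=0$ the brackets add up to $T^a\rho T^a-T^2\rho=0$.

We now solve it for two legs in arbitrary representations. Let $X=T_1\cdot T_2$ and $\mathcal C\rho=[T_1^a,[T_1^a,\rho]]$. Equation~(\ref{invariance}) implies $[X,\rho]=0$ and $[T_2^a,\rho]=-[T_1^a,\rho]$, so $\mathcal C\rho$ also equals $[T_2^a,[T_2^a,\rho]]$. Expanding the commutators and using $T_2=T-T_1$, we find
\begin{equation}
T_i^a\rho T_i^a=C_i\rho-\tfrac12\mathcal C\rho,\qquad
T_1^a\rho T_2^a=T_2^a\rho T_1^a=X\rho+\tfrac12\mathcal C\rho ,
\end{equation}
and $\mathcal L_{\rm el}=-v(\n_{12}t)\,\mathcal C/N_c$. Equation~(\ref{master}) becomes
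\begin{equation}
\label{twoleg}
\partial_t\rho=\int\D\omega\,(u-1)\big[C_1\gamma_1+C_2\gamma_2+2\gamma_{12}X\big]\rho-\frac{\Lambda_u(t)}{N_c}\,\mathcal C\rho ,
\end{equation}
where
\begin{align}
\gamma_{12}(\omega,t)&=\re\big[G_2\,e^{i\omega x_{12}}+G_1\,e^{-i\omega x_{12}}\big],\\
\Lambda_u(t)&=v(\n_{12}t)+\frac{N_c}2\int\D\omega\,u\,(\gamma_1+\gamma_2-2\gamma_{12}).
\end{align}
We denote by $\lambda(t)$ the value of $\Lambda_u(t)$ at $u=1$.

Since $[T_1^a,[T_1^a,T_1^b]]=N_cT_1^b$, we have $\Tr(X\mathcal C\rho)=N_c\Tr(X\rho)$. At $u=1$ the equation for the color correlation therefore closes: $\partial_t\langle X\rangle_t=-\lambda\langle X\rangle_t$. Its solution is $\langle X\rangle_t=\langle X\rangle_0\,S(t)$, with
\begin{equation}
\label{S}
\boxed{\ S(t)=\big[1-\Delta_{\rm med}(t)\big]\exp\Big\{-\frac{N_c}2\int_0^t\!\D s\int_0^\infty\!\D\omega\,
\big[\gamma_1+\gamma_2-2\gamma_{12}(\omega,s)\big]\Big\}.\ }
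\end{equation}
Now take the trace of (\ref{twoleg}), in which $\mathcal C$ drops out, and differentiate with respect to $u$ at $u=1$. For a pair created in the multiplet $R_0$ we obtain
\begin{equation}
\label{spectrum}
\boxed{\ \frac{\D N}{\D\omega}=L\,(C_1\gamma_1+C_2\gamma_2)+(C_{R_0}-C_1-C_2)\int_0^L\D t\,\gamma_{12}(\omega,t)\,S(t).\ }
\end{equation}

Equations (\ref{S}) and (\ref{spectrum}) are our central result for the heavy quark antenna. The resummed decoherence parameter is $1-S$. It is the same for all color channels, and it reduces to $\Delta_{\rm med}$ when $\theta_1=\theta_2$. It also governs a very soft gluon formed long after the medium. By (\ref{inclusive}), such a gluon probes only $\langle X\rangle_L$, so its interference term is the vacuum one multiplied by $S(L)$.

The first-order term of (\ref{S}) can be checked without any iteration. A collinear $Q\bar Q$ singlet has $X=-C_F$ and is unaffected by elastic scatterings. If it radiates a gluon it becomes an octet, with $X=1/(2N_c)$. The one-gluon spectrum gives the probability $P=C_F\int\D t\,\D\omega\,(\gamma_1+\gamma_2-2\gamma_{12})$ for this to happen. Hence $\langle X\rangle/\langle X\rangle_0=1-N_cP/(2C_F)$, in agreement with (\ref{S}).

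So far $\sigma$ has been general. From here on we use the harmonic approximation, in which the oscillator propagator gives
\begin{equation}
\bs\partial_y\cdot\bs\partial_z[\mathcal K-\mathcal K_0]\big|_{\y=\z=0}=\frac{\omega^2\kappa^2}\pi\,h(\kappa\tau),\qquad
h(s)=\frac1{s^2}-\frac1{\sinh^2s},\qquad\kappa=\sqrt{\frac{i\hat q}{2\omega}} .
\end{equation}
The poles of $h$ lie on the imaginary axis, so $s=\kappa\tau$ can be rotated to the real axis. We obtain
\begin{equation}
\label{GHO}
G_j=G_0\int_0^\infty\D s\,e^{-\eta_js}h(s),\qquad
G_0=\frac{\alpha_s\kappa}{\pi\omega},\qquad\eta_j=\frac{i\omega\theta_j^2}{2\kappa},
\end{equation}
where $\int_0^\infty h\,\D s=1$. The real part is the known rate of Migdal's type \cite{Migdal}, and $\gamma_0=(\alpha_s/\pi)\sqrt{\hat q/\omega^3}$. With $\delta G_j=G_j-G_0$, the integrand of (\ref{S}) splits into three terms:
\begin{multline}
\label{split}
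\tfrac12(\gamma_1+\gamma_2-2\gamma_{12})=\gamma_0\,(1-\cos\omega x_{12})+\re(\delta G_1+\delta G_2)\\
-\re\big[\delta G_2\,e^{i\omega x_{12}}+\delta G_1\,e^{-i\omega x_{12}}\big].
\end{multline}

For the first term we use
\begin{equation}
\label{a}
a(\nu)\equiv\int_0^\infty\D\omega\,\gamma_0\,(1-e^{-\nu\omega})=2\alpha_s\sqrt{\hat q\nu/\pi},\qquad\re\nu\ge0 .
\end{equation}
Its contribution to $\lambda$ is $N_c\re a(-ix_{12})=\ab\sqrt{\pi\hat q\vartheta^2t}$, where $\vartheta^2\equiv|\theta_1^2-\theta_2^2|$. For a $Qg$ antenna, $\vartheta=\theta_{DC}$.

For the second term we integrate over $\eta=\eta_j$. We have $\D\omega/\omega=\frac23\D\eta/\eta$ and $\kappa=e^{i\pi/3}(\hat q\theta_j^2/4)^{1/3}\eta^{-1/3}$. Rotating $\eta$ from $\arg\eta=\pi/4$ to the real axis gives
\begin{equation}
\int_0^\infty\D\omega\,\delta G_j=\frac{2\alpha_s}{3\pi}\,e^{i\pi/3}\Big(\frac{\hat q\theta_j^2}4\Big)^{1/3}\,
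\Gamma(-\tfrac13)\int_0^\infty\D s\,s^{1/3}h(s).
\end{equation}
For $p>2$, expanding in exponentials gives $\int_0^\infty\D s\,s^{p-1}/\sinh^2s=2^{2-p}\Gamma(p)\zeta(p-1)$. The continuation to $0<p<2$ subtracts $1/s^2$ from $1/\sinh^2s$, so the last integral equals $-2^{2/3}\Gamma(\frac43)\zeta(\frac13)$. With $\Gamma(-\frac13)\Gamma(\frac43)=-2\pi/\sqrt3$, we find
\begin{equation}
N_c\re\int_0^\infty\D\omega\,\delta G_j=-c\,\ab\,(\hat q\theta_j^2)^{1/3},\qquad
c=-\frac{2\pi}{3\sqrt3}\,\zeta(\tfrac13)\simeq1.18 .
\end{equation}

The third term only needs to be bounded. Let $\omega_j=(\hat q/\theta_j^4)^{1/3}$, so that $|\eta_j|=(\omega/\omega_j)^{3/2}/\sqrt2$. From $|e^{-\eta_js}-1|\le\min(2,|\eta_j|s)$ and $0<h\le{\rm const}/(1+s^2)$, it follows that
\begin{equation}
|\delta G_j|\le{\rm const}\times\alpha_s\theta_j^2\times
\begin{cases}1+\ln(\omega_j/\omega),&\omega<\omega_j,\\(\omega_j/\omega)^{3/2},&\omega>\omega_j.\end{cases}
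\end{equation}
The time integral of $e^{\pm i\omega x_{12}}$ has modulus at most $\min[t,4/(\omega\vartheta^2)]$. The contribution $\chi$ of this term to $-\ln S$ therefore obeys
\begin{equation}
|\chi|\le{\rm const}\times\ab\sum_{j\ \rm massive}\frac{\theta_j^2}{\vartheta^2}\,\ln^2(2+\omega_j\vartheta^2t).
\end{equation}

Collecting the three terms,
\begin{equation}
\label{exponent}
-\ln S(t)=\frac{\hat q\,\n_{12}^2t^3}{12}+\frac{2\sqrt\pi}3\,\ab\sqrt{\hat q\,\vartheta^2t^3}
-c\,\ab\sum_{j=1,2}(\hat q\,\theta_j^2t^3)^{1/3}+\chi .
\end{equation}
For a $Qg$ antenna, or an asymmetric $Q\bar Q$ antenna, $\vartheta$ is comparable to the larger $\theta_j$. At $t\sim L$ the first two terms are then of order one in our counting. The third, due to the dead-cone suppression of the rates, is of order $\ab^{1/3}$. The remainder is $O(\ab\ln^2\ab)$, which is beyond the accuracy of (\ref{master}). Below, \emph{leading order} means $G_j\to G_0$, which retains the first two terms.

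\section{Quenching Weights and Antennas with More Legs.}

For $u=e^{-\nu\omega}$, $Z$ is the Laplace transform of the distribution of the energy $\epsilon$ lost by the antenna. At leading order, (\ref{master}) has Lindblad form. Its radiative jump operators are $J^a_\omega=\sum_iT_i^ae^{i\omega\theta_i^2t/2}$, with positive rates $\gamma_0$, so this distribution is positive and normalized.

Let leg 1 be a quark and let leg 2 be arbitrary. Operators on the color space of a quark decompose into a singlet and an adjoint, on which $\mathcal C$ equals $0$ and $N_c$. By Schur's lemma, the partial trace of $\rho$ over leg 1 is proportional to the identity. Hence $\mathcal C\rho=N_c(\rho-\Tr\rho/d)$, where $d$ is the dimension of the color space of the pair.

Let $p_R$ be the trace of $\rho$ over the multiplet $R$, of dimension $d_R$, and let $Z(t)=\sum_Rp_R$. Equation~(\ref{twoleg}) reads
\begin{align}
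\label{pR}
\partial_tp_R&=-(A_R+\Lambda_u)\,p_R+\frac{d_R}d\,\Lambda_u\,Z,\\
A_R(t)&=\int\D\omega\,(1-u)\big[C_1\gamma_1+C_2\gamma_2+2X_R\gamma_{12}\big],
\end{align}
with $2X_R=C_R-C_1-C_2$. The pairs $(d_R,2X_R)$ are
\begin{align*}
Q\bar Q:&\quad(1,-2C_F),\quad(N_c^2-1,\,1/N_c),\\
Qg:&\quad(N_c,-N_c),\quad\big(\tfrac12N_c(N_c+1)(N_c-2),-1\big),\quad\big(\tfrac12N_c(N_c-1)(N_c+2),1\big).
\end{align*}
Define $E_R(t,s)=\exp[-\int_s^t\D s'(A_R+\Lambda_u)]$. Integrating (\ref{pR}) and summing over $R$ leaves one scalar equation,
\begin{equation}
\label{volterra}
Z(t)=E_{R_0}(t,0)+\int_0^t\D s\,\Lambda_u(s)\sum_R\frac{d_R}d\,E_R(t,s)\,Z(s).
\end{equation}
This determines the massive two-prong quenching weight at finite $N_c$. The kernel is bounded on $[0,L]$ by some constant $B$. The $k$-th iterate is thus $O((BL)^k/k!)$, and the iteration always converges. At leading order all coefficients follow from (\ref{a}):
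\begin{equation}
\label{coeffs}
\begin{split}
A_R&=(C_1+C_2)\,a(\nu)+2X_R\re\big[a(\nu-ix_{12})-a(-ix_{12})\big],\\
\Lambda_u&=\tfrac14\hat q\,\n_{12}^2t^2+N_c\big[\re a(\nu-ix_{12})-a(\nu)\big].
\end{split}
\end{equation}

For a $Q\bar Q$ pair, label the singlet and the octet by s and o, and set $\beta=1-1/N_c^2$. Since $C_F=\beta N_c/2$, we have $A_{\rm s}+\beta\Lambda_u=\beta\lambda$ for every $u$. Therefore
\begin{equation}
\label{QQ}
\partial_tp_{\rm s}=-\beta\lambda\,p_{\rm s}+\frac{\Lambda_u}{N_c^2}\,p_{\rm o},\qquad
\partial_tp_{\rm o}=-\Big(A_{\rm o}+\frac{\Lambda_u}{N_c^2}\Big)p_{\rm o}+\beta\Lambda_u\,p_{\rm s}.
\end{equation}
At large $N_c$ and fixed $\ab$, $A_{\rm o}$ is time independent and an initial singlet has $p_{\rm s}=S(t)$. Integrating $\partial_tZ=-A_{\rm o}Z+(A_{\rm o}-A_{\rm s})p_{\rm s}$ gives
\begin{equation}
\label{largeN}
Z(L)=e^{-A_{\rm o}L}+2C_F\int_0^L\D t\,e^{-A_{\rm o}(L-t)}\,S(t)\int\D\omega\,(1-u)\,\gamma_{12}.
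\end{equation}
For massless legs this is the Laplace transform of Eq.~(16) of Ref.~\cite{MT}. In the same large-$N_c$ limit, the $A_R$ of a $Qg$ pair exceed those of a $Q\bar Q$ pair with $\theta_2=0$ by $C_Fa(\nu)$. The triplet weight is then (\ref{largeN}) times $e^{-C_Fa(\nu)L}$, which for massless legs is their Eq.~(22).

The large-$N_c$ limit is not uniform at small energy loss. As $\nu\to\infty$, (\ref{coeffs}) gives $A_{\rm o}=N_ca(\nu)+O(1)$ and $\Lambda_u=\hat q\n_{12}^2t^2/4+O(t^2\nu^{-3/2})$. For an initial singlet, (\ref{QQ}) then implies $p_{\rm o}=O(\nu^{-1/2})$, so that
\begin{equation}
{\rm Prob}_{\rm s}(\epsilon=0)=\lim_{\nu\to\infty}Z(L)=S(L)^\beta .
\end{equation}
For an initial octet, $p_{\rm o}$ decays as $e^{-N_ca t}$ at early times. During this decay it transfers to the singlet the weight
\[
\frac1{N_c^2}\int_0^\infty\D t\,\frac{\hat q\,\n_{12}^2t^2}4\,e^{-N_cat}=\frac{\hat q\,\n_{12}^2}{2N_c^2(N_ca)^3},
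\]
which survives with probability $S(L)^\beta$. Later returns to the octet are suppressed by a further factor $1/a$. Thus $Z\propto\nu^{-3/2}$ for $\n_{12}\ne0$, and Karamata's Tauberian theorem gives
\begin{equation}
{\rm Prob}_{\rm o}({\rm loss}<\epsilon)\simeq\frac{S(L)^\beta}{12\pi^2N_c^2}\,\frac{\n_{12}^2}{\theta_c^2}\Big(\frac\epsilon{\omega_s}\Big)^{3/2},\qquad\epsilon/\omega_s\to0 .
\end{equation}
The coefficient is small, but this power law replaces the factor $e^{-\pi\omega_s/\epsilon}$ found at $N_c=\infty$.

Finally, consider $m$ legs at $u=1$ and leading order. The radiative part of (\ref{master}) can be written as $-\sum_{ij}\Gamma_{ij}[T_j^a,T_i^a\rho]+\text{h.c.}$ A constant can be subtracted from all $\Gamma_{ij}$ because of (\ref{invariance}). Using $G_0=\frac{1+i}2\gamma_0$, we get
\begin{equation}
\Gamma_{ij}=\int_0^\infty\D\omega\,G_0\,(e^{i\omega x_{ij}}-1)=-\alpha_s\sqrt{\frac{2\hat q}\pi}\,\sqrt{x_{ij}+i0}\,.
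\end{equation}
Order the legs from fastest to slowest, $\theta_1\le\dots\le\theta_m$. For $k<l$ let $\mu_{kl}=\ab\sqrt{\pi\hat q(\theta_l^2-\theta_k^2)t}$. Then $\Gamma_{lk}=-\mu_{kl}/N_c$ is real and $\Gamma_{kl}=-i\mu_{kl}/N_c$ is imaginary. Adding the Hermitian conjugates, we obtain
\begin{equation}
\label{cascade}
\partial_t\rho=\frac1{N_c}\sum_{k<l}\Big[T_l^a,\ \big(v(\n_{kl}t)+\mu_{kl}\big)[T_k^a,\rho]+i\mu_{kl}\{T_k^a,\rho\}\Big].
\end{equation}
The slowest leg appears only in the outer commutator, so tracing over its color removes every term that involves it. By induction, the reduced state of the $k$ fastest legs obeys (\ref{cascade}) with the other legs deleted. In particular, the color correlations among the light partons of a heavy-quark jet evolve as if the heavy quark were absent.

This one-way coupling is known in quantum optics as a cascaded system \cite{cascaded}. Here it expresses causality, since no signal travels toward smaller $x^-$. It also checks the phase of $G_0$, for it would fail if $\Gamma_{lk}$ were not real.

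\section{Discussion and conclusions.}

Let $F(\omega)$ be the interference term of (\ref{spectrum}) divided by its fully coherent value. At leading order,
\begin{equation}
\label{F}
F(\omega)=\frac1L\int_0^L\D t\,\cos\frac t{t_M}\,\exp\Big[-\Big(\frac t{t_d}\Big)^3-\Big(\frac t{t_r}\Big)^{3/2}\Big],
\end{equation}
with
\begin{equation}
t_d=\Big(\frac{12}{\hat q\,\n_{12}^2}\Big)^{1/3},\qquad
t_M=\frac2{\omega\vartheta^2},\qquad
t_r=\Big(\frac9{4\pi\ab^2\hat q\,\vartheta^2}\Big)^{1/3}.
\end{equation}
The time $t_d$ is the elastic decoherence time \cite{MST,CI}. The time $t_M$ comes from the phase found in Ref.~\cite{CMS} and depends on the observed gluon. The new time $t_r$ is the lifetime of the color correlation against radiation, and it does not depend on $\omega$.

The exponential in (\ref{F}) decreases from one, so the second mean value theorem bounds the integral by $t_M$. Dropping the cosine bounds it by $\Gamma(\frac43)t_d$ and by $\Gamma(\frac53)t_r$. For the converse we use $1-\cos x\le x^2/2$ and $1-e^{-x}\le x$. Thus
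\begin{equation}
|F|\le\frac{\min(t_d,t_M,t_r)}L,\qquad
1-F\le\frac14\Big(\frac L{t_d}\Big)^3+\frac16\Big(\frac L{t_M}\Big)^2+\frac25\Big(\frac L{t_r}\Big)^{3/2}.
\end{equation}
The interference is lost if any of the three times is much shorter than $L$, and it is intact if all are much longer. For an antenna unresolved in angle, the condition for its loss is therefore
\begin{equation}
\label{criterion}
\vartheta\gg\frac1{\sqrt{L\,\max(\omega,\omega_s)}} .
\end{equation}
For $\omega\gg\omega_s$ this is the condition of Ref.~\cite{CMS}. For softer gluons the two results differ at leading order. A collinear antenna with $t_r\ll L$ has $F\to\Gamma(\frac53)\,t_r/L\ll1$ as $\omega\to0$, whereas the one-gluon calculation gives $F\to1$.

Radiative decoherence is faster than elastic decoherence when $|\n_{12}|<4\sqrt{\pi/3}\,\ab\vartheta$. Parametrically this is the inner part of the dead cone, although the coefficient of $\vartheta$ is $1.2$ for $\ab=0.3$. As an illustration, take this coupling and a $Qg$ antenna with $M/E=0.2$, $\hat q=1.5$~GeV$^2$/fm and $L=4$~fm. The combination $\hat q\theta_{DC}^2L^3\simeq99$ has the same value in light-cone and Cartesian variables. The two mass terms in (\ref{exponent}) are then $3.5$ and $-1.6$, giving $S(L)\simeq0.15$ at zero opening angle, where $1-\Delta_{\rm med}=1$. The neglected logarithmic terms are not small at this coupling, so this number only indicates an effect of order one.

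Our results rest on assumptions (a)--(c). The factorization (c) is taken from the literature \cite{BDIM,MT}. Gluons with formation times comparable to $L$ are not resummed and still require the full one-gluon expressions \cite{CMS,Andres}. The finite formation time of the antenna \cite{Abreu,Dominguez} is not included. The spectrum (\ref{spectrum}) counts primary gluons, whose later branching does not change the energy lost by the legs. Within these limits, Eqs.~(\ref{master}) and (\ref{volterra}) provide the massive, finite-$N_c$ version of the antenna quenching factor used in jet evolution equations \cite{current}.

\end{document}
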